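\documentclass[DIV=11]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\newtheorem{corabc}[thmabc]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\CSP}{\mathsf{F}}
\newcommand{\std}{\mathsf{e}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\card}[1]{\lvert#1\rvert}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\comp}{c}
\DeclareMathOperator{\Nbh}{N}

\title{A direct count of the conjugacy classes of graphical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

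\begin{document}
\maketitle

\begin{abstract}
  \small
  Rossmann found a graph polynomial whose coefficients count the conjugacy
  classes of each size in a graphical group over a finite field.
  We give a short proof of his theorem which starts from the defining
  relations, works in every characteristic, and needs nothing beyond the
  orbit--stabiliser theorem.
  The argument extends to finite quotients of compact discrete valuation rings.
\end{abstract}

\section{Introduction}

\subsection{Graphical groups}

Fix a finite simple graph $\Gamma = (V,E)$ with $V = \{1,\dotsc,n\}$ and
$\card E = m$.
We write edges in the form $jk$ with $j<k$.
Let $R$ be a commutative ring with identity.
Following \cite[\S 1.1]{Ros22}, the \textbf{graphical group} $\GG_\Gamma(R)$
has generators $x_i(r)$ and $z_{jk}(r)$, where $i\in V$, $jk\in E$, and
$r\in R$, and the following defining relations for all $r,r'\in R$.
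\begin{enumerate}[(R1)]
\item $x_i(r)x_i(r') = x_i(r+r')$ and $z_{jk}(r)z_{jk}(r') = z_{jk}(r+r')$.
\item $[x_j(r),x_k(r')] = z_{jk}(rr')$ for $jk\in E$.
\item $[x_i(r),x_{i'}(r')] = 1$ whenever $i$ and $i'$ are not adjacent.
\item Each $z_{jk}(r)$ commutes with all generators.
\end{enumerate}

\subsection{Known results: the class-size polynomial}

These groups were introduced by Rossmann and Voll \cite[\S 3.4]{RV24}, who
proved that the class number of $\GG_\Gamma(\FF_q)$ depends polynomially on
$q$ \cite[Cor.~1.3]{RV24}.
Rossmann~\cite{Ros22} then determined the number of classes of each size.

For $U\subset V$, let $\Nbh[U]$ consist of the vertices in $U$ and their
neighbours.
Let $\comp(U)$ be the number of connected components of the induced subgraph
$\Gamma[U]$, with $\comp(\emptyset) = 0$.
Put
\[
  \rho(U) = \card{\Nbh[U]} - \comp(U).
\]
Rossmann's \textbf{class-size polynomial} is
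\[
  \CSP_\Gamma(X,Y) = \sum_{U\subset V} (X-1)^{\card U}\, X^{m-\rho(U)}\, Y^{\rho(U)}.
\]
We write $\cc_e(G)$ for the number of conjugacy classes of cardinality $e$ in a
finite group $G$.

\begin{thmabc}[{Rossmann \cite[Thm~A]{Ros22}}]
  \label{thm:field}
  For every prime power $q$,
  \[
    \sum_{i\ge 0} \cc_{q^i}(\GG_\Gamma(\FF_q))\, Y^i = \CSP_\Gamma(q,Y).
  \]
\end{thmabc}

The proof in \cite{Ros22} passes from the group to a Lie algebra.
For odd $q$, it uses the Lazard correspondence and a theorem of O'Brien and
Voll \cite[Thm~B]{OV15} to express the numbers of classes through the ranks of
a matrix of linear forms.
For even $q$, that theorem does not apply as stated, and its proof has to be
revisited.
The ranks are then obtained from the dimensions of specialised adjacency
modules.
These are computed by reducing to full support, then to connected graphs, and
then to a spanning tree.
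Later work \cite{Qia24,CPR26} quotes the result from \cite{Ros22}, and we know
of no other proof in print.

\subsection{Main results}

Our main contribution is a proof of Theorem~\ref{thm:field} which needs none
of these steps.
Commuting with a given element imposes one linear equation for each edge.
After a division, every non-trivial equation says either that an unknown is
zero or that two unknowns are equal.
The order of the centraliser can then be read off from the graph.
The whole proof is in \S\S\ref{s:coordinates}--\ref{s:proof} and relies on no
result from the papers cited here.

The same division works at higher congruence levels, for which a combinatorial
formula is asked for in \cite[\S 8.4]{Ros22}.
Let $\ell\ge 1$ and $\nu\in\{0,\dotsc,\ell\}^V$.
For $h\ge 1$, let $\Gamma_h(\nu)$ be the subgraph of $\Gamma$ formed by the
vertices $i$ with $\nu_i < h$ and the edges $jk$ with $\nu_j+\nu_k < h$.
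Let $\kappa_h(\nu)$ be the number of its connected components that contain no
vertex $i$ with $\nu_i < h-\ell$.
Put
\[
  \rho_\ell(\nu) = \ell n - \sum_{h=1}^{2\ell}\kappa_h(\nu)
  \qquad\text{and}\qquad
  w_\nu(X) = \prod_{i:\,\nu_i<\ell} (X-1)X^{\ell-1-\nu_i}.
\]

\begin{thmabc}
  \label{thm:dvr}
  Let $\fO$ be a compact discrete valuation ring with maximal ideal $\fP$ and
  $\card{\fO/\fP} = q$.
  Then
  \[
    \sum_{i\ge 0}\cc_{q^i}(\GG_\Gamma(\fO/\fP^\ell))\, Y^i
    = \sum_{\nu\in\{0,\dotsc,\ell\}^V}
    w_\nu(q)\, q^{\ell m-\rho_\ell(\nu)}\, Y^{\rho_\ell(\nu)}.
  \]
\end{thmabc}

\begin{corabc}
  \label{cor:nonneg}
  For fixed $\Gamma$, $\ell$, and $i$, the number
  $\cc_{q^i}(\GG_\Gamma(\fO/\fP^\ell))$ is a polynomial in $q-1$ whose
  coefficients are non-negative integers.
\end{corabc}

The polynomiality of the class numbers of these groups is known; see
\cite[Cor.~B]{RV24}, and \cite{RV25} for a second proof.
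Non-negativity was proved for class numbers when $\Gamma$ is a cograph
\cite[Thm~E]{RV24}, and for all graphs and class sizes when $\ell = 1$
\cite[Cor.~C]{Ros22}.

\subsection{Related work: centralisers in partially commutative groups}

The description of centralisers by connected components of a support is an
old idea.
For right-angled Artin groups, it appears in the centraliser theorem of
Servatius \cite{Ser89}.
For partially commutative groups of class two over suitable domains of
characteristic zero, centralisers of elements with connected support were
determined by Mishchenko and Treier, Remeslennikov and Treier, Mishchenko and
Timoshenko, and Buchinskiy.
See \cite[\S 2]{Buc26} for statements and references; the argument there also
rests on the equations \eqref{eq:commute} below.

The coordinates in \S\ref{s:coordinates} are a variant of those in
\cite[\S 3.4]{RV24} and \cite[\S 2]{Ros22}.
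Sorting elements by their supports is taken from \cite{Ros22}.
The space of solutions found in \S\ref{s:proof} is dual to the cokernel studied
in \cite[Lemma~3.2]{Ros22}.
The saving comes from working with this space, which can be written down at
once, and from applying it to the group itself.

\subsection{Overview and notation}

In \S\ref{s:coordinates}, we put coordinates on $\GG_\Gamma(R)$, and in
\S\ref{s:proof}, we prove Theorem~\ref{thm:field}.
The extension to $\fO/\fP^\ell$ is confined to \S\ref{s:dvr}.
Our convention for commutators is $[g,g'] = g^{-1}g'^{-1}gg'$.
The standard bases of $R^V$ and $R^E$ are $(\std_i)$ and $(\std_{jk})$.

\section{Graphical groups in coordinates}
\label{s:coordinates}

Let $R$ be finite.
Define $\beta\colon R^V\times R^V\to R^E$ by $\beta(a,b)_{jk} = a_jb_k$.
As $\beta$ is bilinear, the set $H = R^V\times R^E$ is a group under
\[
  (a,s)(b,s') = \bigl(a+b,\; s+s'+\beta(a,b)\bigr),
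\]
with identity $(0,0)$ and $(a,s)^{-1} = (-a,\beta(a,a)-s)$.
The elements $(0,s)$ are central.
Comparing the products of two elements in both orders gives
\begin{equation}
  \label{eq:commutator}
  [(a,s),(b,s')] = \bigl(0,\,(a_jb_k-a_kb_j)_{jk\in E}\bigr).
\end{equation}

\begin{lemma}
  \label{lem:model}
  $\GG_\Gamma(R)$ is isomorphic to $H$.
\end{lemma}
\begin{proof}
  The elements $(r\std_i,0)$ and $(0,r\std_{jk})$ generate $H$.
  In the roles of $x_i(r)$ and $z_{jk}(r)$, they satisfy (R1) because
  $\beta(\std_i,\std_i) = 0$, and (R2)--(R4) by \eqref{eq:commutator}.
  Thus $\GG_\Gamma(R)$ maps onto $H$.
  By (R1) and (R4), the $z_{jk}(r)$ generate a central subgroup of
  $\GG_\Gamma(R)$ of order at most $\card R^m$.
  By (R1)--(R3), the quotient is abelian of order at most $\card R^n$.
  Hence $\card{\GG_\Gamma(R)}\le\card H$, and our surjection is an isomorphism.
\end{proof}

From now on, we identify $\GG_\Gamma(R)$ with $H$.
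By \eqref{eq:commutator}, conjugating $(a,s)$ leaves $a$ unchanged, and
$(b,s')$ commutes with $(a,s)$ if and only if
\begin{equation}
  \label{eq:commute}
  a_jb_k = a_kb_j \quad\text{for all adjacent vertices $j$ and $k$.}
\end{equation}

\section{Proof of Theorem~\ref{thm:field}}
\label{s:proof}

\begin{proof}
  Let $R = \FF_q$.
  Fix an element $(a,s)$, and call $U = \{i\in V : a_i\ne 0\}$ its support.
  For adjacent vertices $j$ and $k$, the equation in \eqref{eq:commute} reads
  \[
    \begin{cases}
      b_j/a_j = b_k/a_k, & \text{if $j\in U$ and $k\in U$,}\\
      b_k = 0,           & \text{if $j\in U$ and $k\notin U$,}\\
      0 = 0,             & \text{if $j\notin U$ and $k\notin U$.}
    \end{cases}
  \]
  So $b$ is a solution exactly when the ratio $b_i/a_i$ is constant on each
  component of $\Gamma[U]$ and $b$ vanishes on $\Nbh[U]\setminus U$.
  This leaves one free scalar for each component of $\Gamma[U]$ and one for
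  each vertex outside $\Nbh[U]$, which makes $n-\rho(U)$ in all.
  Since $s'$ is arbitrary, the centraliser of $(a,s)$ has order
  $q^{m+n-\rho(U)}$.
  Its conjugacy class therefore has size $q^{\rho(U)}$.

  There are $(q-1)^{\card U}q^m$ elements with support $U$, and conjugation
  preserves supports.
  These elements thus fall into $(q-1)^{\card U}q^{m-\rho(U)}$ classes, each of
  size $q^{\rho(U)}$.
  Summing over $U\subset V$ proves the theorem.
\end{proof}

\begin{ex}
  Let $\Gamma$ be the path with edges $12$ and $23$.
  Then $\rho(\emptyset) = 0$, the non-empty subsets of $\{1,3\}$ have
  $\rho(U) = 1$, and the sets containing $2$ have $\rho(U) = 2$.
  Accordingly, $\GG_\Gamma(\FF_q)$ has $q^2$ classes of size $1$, $q(q^2-1)$
  classes of size $q$, and $q^2(q-1)$ classes of size $q^2$.
\end{ex}

\section{Higher congruence levels}
\label{s:dvr}

Over $\fO/\fP^\ell$, we carry out the division in the field of fractions of
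$\fO$ and compare the resulting ratios digit by digit.
Let $\pi$ generate $\fP$, and let $D\subset\fO$ be a set of representatives
for $\fO/\fP$ with $0\in D$.

\begin{proof}[Proof of Theorem~\ref{thm:dvr}]
  Let $R = \fO/\fP^\ell$ and fix $(a,s)\in\GG_\Gamma(R)$.
  Lift each $a_i$ to $\alpha_i\in\fO$, choosing $\alpha_i = \pi^\ell$ if
  $a_i = 0$.
  The valuation $\nu_i\in\{0,\dotsc,\ell\}$ of $\alpha_i$ depends only on
  $a_i$.

  Multiplication by $\alpha_i$ is a bijection
  $\fP^{-\nu_i}/\fP^{\ell-\nu_i}\to R$.
  Hence each $b\in R^V$ has a unique expression
  \[
    b_i = \alpha_it_i + \fP^\ell,\qquad
    t_i = \sum_{h>\nu_i} t_{i,h}\,\pi^{\ell-h},
  \]
  with digits $t_{i,h}\in D$ such that $t_{i,h} = 0$ for $h>\ell+\nu_i$.
  For an edge $jk$, the equation in \eqref{eq:commute} becomes
  $\alpha_j\alpha_k(t_k-t_j)\in\fP^\ell$, that is,
  $t_j\equiv t_k \pmod{\fP^{\ell-\nu_j-\nu_k}}$.
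  The valuation of $t_k-t_j$ is the least exponent of $\pi$ at which the digits
  differ.
  The congruence therefore holds if and only if
  \[
    t_{j,h} = t_{k,h} \quad\text{for all } h>\nu_j+\nu_k.
  \]
  Thus $b$ is a solution exactly when, for each $h\ge 1$, the function
  $i\mapsto t_{i,h}$ on the vertices of $\Gamma_h(\nu)$ is constant on
  components and vanishes wherever $\nu_i<h-\ell$.
  The conditions for different $h$ involve different digits.
  They leave $q^{\kappa_h(\nu)}$ choices for $h\le 2\ell$, and only the zero
  function for $h>2\ell$.
  So \eqref{eq:commute} has $q^{\ell n-\rho_\ell(\nu)}$ solutions, and the class
  of $(a,s)$ has size $q^{\rho_\ell(\nu)}$.

  A given $\nu$ arises from $w_\nu(q)\,q^{\ell m}$ elements $(a,s)$, and these
  form a union of conjugacy classes.
  Divide by $q^{\rho_\ell(\nu)}$ and sum over $\nu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonneg}]
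  The class of $(a,s)$ lies in $\{a\}\times R^E$.
  As every $\nu$ arises from some $a$, we get $\rho_\ell(\nu)\le\ell m$ for all
  $\nu$.
  Each term $w_\nu(q)\,q^{\ell m-\rho_\ell(\nu)}$ in Theorem~\ref{thm:dvr} is
  therefore a product of non-negative powers of $q-1$ and of $q = (q-1)+1$.
\end{proof}

\begin{rem}
  Let $\ell = 1$ and $U = \{i : \nu_i = 0\}$.
  Then $\kappa_1(\nu) = \comp(U)$ and $\kappa_2(\nu) = n-\card{\Nbh[U]}$.
  These are the two kinds of free scalars in \S\ref{s:proof}, and
  Theorem~\ref{thm:dvr} specialises to Theorem~\ref{thm:field}.
\end{rem}

\end{document}
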